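\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\uno}{\mathbf{1}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\Ff}{\mathbb F}
\newcommand{\Ss}{\mathbb S}
\newcommand{\Aa}{\mathbb A}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
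\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\vect}{Vect}
\DeclareMathOperator{\svect}{sVect}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SU}{SU}

\begin{document}
\title[Fusion rules do not determine solvability]{Fusion rules do not determine the solvability of a fusion category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two integral fusion categories with the same fusion rules, of which exactly one is solvable. This gives a negative answer to a question of Esca\~nuela Gonz\'alez and Natale. In the positive direction, we prove that a braided fusion category is solvable if and only if it has a series of fusion subcategories whose successive indices are prime powers, and that this holds whenever it has the fusion rules of some solvable fusion category. It follows that the solvability of an arbitrary fusion category is determined by the fusion rules of its Drinfeld center.
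\end{abstract}

\maketitle

\section{Introduction}

The base field $k$ is algebraically closed and of characteristic zero. A finite group $G$ is solvable exactly when it has a series of normal subgroups whose successive indices are prime powers. Normal subgroups of $G$ correspond to fusion subcategories of the representation category $\Rep G$, so this condition can be checked on the fusion rules of $\Rep G$ or, equivalently, on the character table of $G$.

\medbreak
Etingof, Nikshych and Ostrik \cite{ENO2} call a fusion category \emph{solvable} if it can be obtained from $\vect$ by finitely many extensions and equivariantizations by groups of prime order. An extension is visible in the Grothendieck ring, but an equivariantization need not be. Esca\~nuela Gonz\'alez and Natale \cite{EN} asked whether solvability is nevertheless determined by the fusion rules.

They obtained an affirmative answer for the fusion rules of dihedral and symmetric groups, and for several families of Hopf algebras attached to exact factorizations of $\Ss_n$ and $\Aa_n$. They also showed that a non-pointed braided fusion category with the fusion rules of a solvable braided one has a nontrivial Tannakian subcategory \cite[Theorem 5.1]{EN}. Finally, they proved that the $S$-matrix of the Drinfeld center decides the solvability of a group-theoretical fusion category \cite[Theorem 6.5]{EN}. Natale extended the last result to weakly group-theoretical categories \cite[Theorem 5.6]{core}. As far as we know, the question itself has remained open, also for braided categories.

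\medbreak
We show that the answer is negative. Let $H=\Zz_3^7\rtimes(\Zz_7\rtimes\Zz_3)$ be the wreath product of $\Zz_3$ with the Frobenius group of order $21$ acting on seven points. Adjoin to the character ring of $H$ one basis element $X$, with
\begin{equation}\label{rules}
YX=XY=(\dim Y)X\quad (Y\in\Irr H),\qquad X^2=486\,X+\sum_{Y\in \Irr H}(\dim Y)Y.
\end{equation}
We prove in Theorem \ref{main} that this commutative based ring is the Grothendieck ring both of a solvable group-theoretical category and of a non-solvable fusion category. The example rests on the fact that the solvable group $\Zz_2^3\rtimes(\Zz_7\rtimes\Zz_3)$ and the simple group $\PSL_2(7)$ act doubly transitively on eight points with isomorphic point stabilizers.

\medbreak
For braided categories the answer is affirmative. Every solvable fusion category has a series of fusion subcategories with prime power indices (Theorem \ref{series}), and every braided fusion category with such a series is solvable. Hence a braided fusion category having the fusion rules of a solvable fusion category, braided or not, is solvable; see Theorem \ref{braided}.

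\medbreak
It follows that the fusion rules of the Drinfeld center $\Z(\C)$ determine whether $\C$ is solvable, for every fusion category $\C$ (Theorem \ref{center}). This strengthens the theorems on $S$-matrices quoted above in two ways: there is no hypothesis on $\C$, and the $S$-matrix is replaced by the fusion rules that it determines. By the counterexample, the fusion rules of $\Z(\C)$ cannot in turn be replaced by those of $\C$.

\medbreak
Section \ref{s-prel} collects the results that we quote. Series with prime power indices are introduced in Section \ref{s-series}. The counterexample is constructed in Section \ref{s-example}, which does not depend on Section \ref{s-series}. Braided categories are treated in Section \ref{s-braided} and Drinfeld centers in Section \ref{s-center}.

\section{Preliminaries}\label{s-prel}

Our general references are \cite{ENO} and \cite{DGNO}. All groups are finite, and $\widehat G$ denotes the group of linear characters of $G$.

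\subsection{Fusion categories}
Let $\C$ be a fusion category. We write $\Irr(\C)$ for the set of classes of simple objects, $G(\C)$ for the group of invertible ones, and $\C_{pt}$ for the subcategory they generate. The universal grading group is $U(\C)$, and the neutral component of the universal grading is $\C_{ad}$. Tensor automorphisms of the identity functor of $\C$ correspond to linear characters of $U(\C)$ \cite{GN}. The category of $G$-graded vector spaces with associator $\omega$ is denoted by $\C(G,\omega)$, or by $\C(G)$ if $\omega=1$.

The \emph{index} of a fusion subcategory $\B\subseteq\C$ is $[\C:\B]=\FPdim\C/\FPdim\B$. If $\FPdim\C$ is an integer, then so are $\FPdim \B$ and $[\C:\B]$ \cite[Propositions 8.15 and 8.27]{ENO}. All components of a faithful grading have the same Frobenius-Perron dimension, and so do Morita equivalent fusion categories.

A \emph{Grothendieck equivalence} between $\C$ and $\D$ is a bijection $\Irr(\C)\to\Irr(\D)$ which extends to an isomorphism of Grothendieck rings. It induces an isomorphism between the lattices of fusion subcategories which preserves Frobenius-Perron dimensions \cite[Section 3]{EN}.

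\subsection{Solvable fusion categories}\label{ss-solv}
We shall use the following results of \cite[Theorem 1.6 and Propositions 2.9, 2.10, 4.5]{ENO2}.

\begin{itemize}
\item[(S1)] Solvability is inherited by fusion subcategories, by images of dominant tensor functors between fusion categories, by Deligne products, Drinfeld centers and Morita equivalent categories, and by extensions and equivariantizations by solvable groups.
\item[(S2)] Each of $\Rep G$ and $\C(G,\omega)$ is solvable if and only if $G$ is solvable.
\item[(S3)] If $\C$ is faithfully graded by $G$, then $\Z(\C)$ contains $\Rep G$. Hence $G$ is solvable if $\C$ is.
\item[(S4)] If $\Z(\C)$ contains a Tannakian subcategory $\Rep G$ on which the forgetful functor $\Z(\C)\to\C$ is fully faithful, then $\C$ is a $G$-equivariantization.
\item[(S5)] A fusion category of Frobenius-Perron dimension $p^aq^b$, with $p,q$ prime, is solvable.
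\end{itemize}

\subsection{Braided fusion categories}\label{ss-br}
Let $\D$ be a braided fusion category and $\B$ a fusion subcategory. Let $\B'$ be the centralizer of $\B$ in $\D$, and $\B\vee\B'$ the fusion subcategory generated by $\B$ and $\B'$. By \cite[Theorem 3.14 and Lemma 3.38]{DGNO},
\begin{align}
\FPdim\B'&=[\D:\B]\,\FPdim(\B\cap\D'),\label{dim-cent}\\
\FPdim(\B\vee\B')\,\FPdim(\B\cap\B')&=\FPdim\B\,\FPdim\B'.\label{dim-join}
\end{align}

A symmetric fusion category has a unique maximal Tannakian subcategory, which has index at most $2$. It is nontrivial unless the category is $\vect$ or $\svect$ \cite[Section 2.12]{DGNO}. If $\D'\cong\svect$, then the nontrivial invertible object of $\D'$ fixes no simple object of $\D$ \cite[Proposition 2.6]{ENO2}.

Let $\E\cong\Rep G$ be a Tannakian subcategory of $\D$. The de-equivariantization $\D_G$ satisfies $(\D_G)^G\cong\D$, and it is an extension of the braided fusion category $(\E')_G$ by a subgroup of $G$ \cite[Section 4.4]{DGNO}. Thus $\D$ is solvable whenever $G$ and $(\E')_G$ are.

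\subsection{Extensions of pointed categories}\label{ss-ext}
Let $A$ be an abelian group. The center of $\C(A)$ is pointed, with group $W=A\oplus\widehat A$ and quadratic form $(a,\chi)\mapsto\chi(a)$. The forgetful functor induces the projection $f:W\to A$. We need the following results of \cite[Theorem 1.1, Corollary 1.2, Theorems 1.3 and 8.16]{ENO3}.

\begin{itemize}
\item[(E1)] The group of classes of invertible $\C(A)$-bimodule categories is isomorphic to the orthogonal group $O(W)$. If $Y$ is an object of the bimodule category corresponding to $g\in O(W)$, then
\begin{equation}\label{slide}
f(gz)\otimes Y\cong Y\otimes f(z),\qquad z\in W.
\end{equation}
If $g$ is induced by an automorphism of $A$, this bimodule category is $\C(A)$ with one of the two actions twisted by that automorphism.
\item[(E2)] Let $\rho:\Gamma\to O(W)$ be a group homomorphism. There is a $\Gamma$-extension of $\C(A)$ whose component of degree $g$ corresponds to $\rho(g)$, provided two successive obstructions $O_3\in H^3(\Gamma,W)$ and $O_4\in H^4(\Gamma,k^*)$ vanish. The order of $O_4$ divides a power of $|A|$.
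\end{itemize}

\section{Fusion subcategories of prime power index}\label{s-series}

\begin{definition}
A \emph{prime power series} of a fusion category $\C$ is a series of fusion subcategories $\vect=\C_0\subsetneq\C_1\subsetneq\dots\subsetneq\C_n=\C$, $n\geq0$, such that every index $[\C_i:\C_{i-1}]$ is a prime power.
\end{definition}

The existence of such a series is invariant under Grothendieck equivalence. We shall show that every solvable category has one. The first lemma is a variant of \cite[Proposition 2.2]{EN}.

\begin{lemma}\label{free}
Let $\B$ be a solvable fusion category such that $G(\B)$ acts freely on $\Irr(\B)$ by left multiplication. Then $\B$ is pointed.
\end{lemma}

\begin{proof}
We use induction on $\FPdim\B$. If $\B\neq\vect$, then for some prime $p$ it is a $\Zz_p$-extension or a $\Zz_p$-equivariantization of a solvable category $\B_0$.

In the first case $\B_0$ satisfies the hypothesis, so it is pointed. For $X\in\Irr(\B)$, the object $X\otimes X^*$ lies in $\B_0$, and is therefore the sum of the invertible objects that fix $X$. Hence $X\otimes X^*\cong\uno$.

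In the second case, a simple object of $\B$ lying over a nontrivial $\Zz_p$-orbit in $\Irr(\B_0)$ would be fixed by $\widehat{\Zz_p}\subseteq G(\B)$. So all orbits are trivial. As $H^2(\Zz_p,k^*)=0$, the forgetful functor then induces a surjection $\Irr(\B)\to\Irr(\B_0)$ which preserves dimensions and whose fibers are the $\widehat{\Zz_p}$-orbits. Thus $G(\B_0)=G(\B)/\widehat{\Zz_p}$ acts freely on $\Irr(\B_0)$. By induction $\B_0$ is pointed, and hence so is $\B$.
\end{proof}

The next lemma produces a Tannakian subcategory which is stable under all braided autoequivalences. The use of such subcategories comes from the theory of the core \cite[Section 5]{DGNO}, \cite{core}.

\begin{lemma}\label{char}
Let $\A\neq\vect$ be a solvable fusion category with $U(\A)=1$. Then $\Z(\A)$ has a Tannakian subcategory $\E\neq\vect$, stable under all braided autoequivalences, on which the forgetful functor $\Z(\A)\to\A$ is fully faithful.
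\end{lemma}

\begin{proof}
Put $\Pp=\Z(\A)_{pt}$. A half-braiding on $\uno$ is a tensor automorphism of the identity functor, and is trivial because $U(\A)=1$. So $G(\Z(\A))\to G(\A)$ is injective, and the forgetful functor is fully faithful on $\Pp$.

The hypotheses imply that $\A$ is not pointed, whence $\FPdim\Pp<\FPdim\A$. Since $\Z(\A)$ is non-degenerate, \eqref{dim-cent} gives
$$\FPdim\Pp'=(\FPdim\A)^2/\FPdim\Pp>\FPdim\Pp.$$
Thus the solvable category $\Pp'$ is not pointed. By Lemma \ref{free}, some nontrivial invertible object of $\Pp'$ fixes a simple object of $\Pp'$.

Now $(\Pp')_{pt}=\Pp\cap\Pp'$ is the M\"uger center of $\Pp'$, because $\Pp''=\Pp$. By Subsection \ref{ss-br}, this symmetric category is neither $\vect$ nor $\svect$. Its maximal Tannakian subcategory has the required properties.
\end{proof}

\begin{theorem}\label{series}
Every solvable fusion category has a prime power series.
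\end{theorem}

\begin{proof}
By (S1) and induction, it suffices to find a proper fusion subcategory of prime power index in a solvable category $\C\neq\vect$. Write $\C\cong\A^G$ as an equivariantization with $|G|$ as large as possible, where $G=1$ is allowed. Both $\A$ and $G$ are solvable, by (S1) and (S2).

If $\A=\vect$, then $\C\cong\Rep G$. A minimal normal subgroup $N$ of $G$ has prime power order, and we take the subcategory $\Rep(G/N)$.

If $U(\A)\neq1$, then $U(\A)$ is solvable by (S3), so it has a proper characteristic subgroup $N$ of prime power index. The subcategory $\A_N=\bigoplus_{g\in N}\A_g$ is stable under all tensor autoequivalences of $\A$, and $(\A_N)^G$ has index $[U(\A):N]$ in $\C$.

It remains to exclude the case where $\A\neq\vect$ and $U(\A)=1$. Let $\E$ be as in Lemma \ref{char}. It is stable under the action of $G$ induced on $\Z(\A)$. The category $\E^G$ is Tannakian, since there are braided tensor functors $\E^G\to\E\to\vect$. An equivariant object of $\Z(\A)$ defines an object of $\A^G$, and its half-braiding with any object of $\A^G$ is an equivariant morphism. This yields a braided tensor functor $\E^G\to\Z(\A^G)$. Its composition with the forgetful functor to $\A^G$ is the equivariantization of the fully faithful functor $\E\to\A$, so it is fully faithful. By (S4), $\C$ is an equivariantization by a group of order $|G|\FPdim\E>|G|$, against the choice of $G$.
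\end{proof}

The converse is false, as $\C(\Aa_5)$ shows. Still, the theorem restricts the group-theoretical categories that can share their fusion rules with a solvable category.

\begin{corollary}\label{gt}
Let $\C$ be Morita equivalent to $\C(G,\omega)$ and Grothendieck equivalent to a solvable fusion category. Then there is a chain of subgroups from $1$ to $G$ whose successive indices are prime powers. In particular, $G$ has no composition factor $\Aa_n$ with $n\geq6$.
\end{corollary}

\begin{proof}
By Theorem \ref{series}, $\C$ has a prime power series. We show by induction on $|G|$ that this implies the existence of the chain. We may assume $G\neq 1$. Let $\B$ be the last proper term of the series, and let $\M$ be a $\C$-module category with $\C^*_\M\cong\C(G,\omega)$.

We argue as in \cite[Proposition 8.44]{ENO}. The restriction functor $F$ from $\C^*_\M$ to the multi-fusion category $\B^*_\M$ is dominant \cite[Proposition 5.3]{ENO}. The autoequivalences $F(g)$, $g\in G$, permute the indecomposable $\B$-module summands of $\M$. Let $K$ be the stabilizer of one summand $\M_1$. By dominance, every simple object of $\B^*_{\M_1}$ is the restriction to $\M_1$ of some $F(g)$ with $g\in K$. Thus $\B$ is Morita equivalent to a category $\C(K/N,\omega')$, with $N$ normal in $K$. The number $[G:K]\,|N|=[\C:\B]$ is a prime power, so the chain for $K/N$ given by induction yields one for $G$.

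The existence of such a chain passes to normal subgroups and to quotients. For $n\geq6$, a proper subgroup of $\Aa_n$ of prime power index exists only if $n$ is a prime power, and it is then isomorphic to $\Aa_{n-1}$ \cite[Theorem 1]{Gu}. Hence $\Aa_6$ has no such chain and, by induction, neither has $\Aa_n$ for any $n\geq 6$.
\end{proof}

In particular, for $n\geq6$, the non-solvability results of \cite[Section 4]{EN} hold for the abelian extensions attached to every exact factorization of $\Ss_n$ or $\Aa_n$.

\section{A non-solvable category with the fusion rules of a solvable one}\label{s-example}

Both categories will have exactly one simple object outside a fusion subcategory. Categories of this kind were studied in \cite{DCW} and are called \emph{near-integral} in \cite{DS}. We recall the well-known form of their fusion rules.

\begin{lemma}\label{near}
Let $\B$ be a fusion subcategory of $\C$ with $\Irr(\C)=\Irr(\B)\sqcup\{X\}$. Put $d=(\FPdim\C-\FPdim\B)^{1/2}$. Then $YX=XY=(\FPdim Y)X$ for all $Y\in\Irr(\B)$, and
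$$X^2=\Big(d-\frac{\FPdim\B}{d}\Big)X+\sum_{Y\in\Irr(\B)}(\FPdim Y)Y.$$
\end{lemma}

\begin{proof}
Clearly $X^*\cong X$ and $\FPdim X=d$. By Frobenius reciprocity, $YX$ and $XY$ have no constituent in $\B$, which gives the first formula. The multiplicity of $Y$ in $X^2$ equals that of $X$ in $YX$. The remaining coefficient is found by taking dimensions.
\end{proof}

\subsection{The group $H$}\label{ss-H}
Let $P$ be the group of permutations of $\Ff_7$ generated by $s:i\mapsto i+1$ and $t:i\mapsto2i$. It has order $21$, and $tst^{-1}=s^2$. Put $T=\langle t\rangle$, and let $\pi:P\to\Ff_3$ be the homomorphism with $\pi(s)=0$ and $\pi(t)=1$.

The seven translates of $\ell=\{1,2,4\}$ are the lines of a projective plane of order two with point set $\Ff_7$. The group $P$ permutes the lines transitively, and the stabilizer of $\ell$ is $T$.

Let $M$ be the permutation $\Ff_3P$-module with basis $e_i$, $i\in\Ff_7$. Let $\langle\ ,\ \rangle$ be the bilinear form for which this basis is orthonormal, and let $\sigma:M\to\Ff_3$ be the sum of the coordinates. We define
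$$H=M\rtimes P,\qquad (m,p)(m',p')=(m+pm',pp'),$$
so that $|H|=3^8\cdot7$. We fix a primitive cube root of unity $\xi\in k$.

\subsection{The solvable category}
For a line $\lambda$, let $v_\lambda\in GL(M)$ fix $e_i$ if $i\in\lambda$, and change its sign otherwise. If $\lambda,\mu,\nu$ are the three lines through a point, then $v_\lambda v_\mu=v_\nu$. So the $v_\lambda$, together with the identity, form a group $V\cong\Zz_2^3$ normalized by $P$. The group
$$G=M\rtimes(V\rtimes P)$$
is solvable and contains $H$ with index $8$. Put $v=v_\ell$. Since $P$ is transitive on $V\setminus\{1\}$ and the centralizer of $v$ in $P$ is $T$, we have
$$G=H\sqcup HvH,\qquad H_v:=H\cap vHv=M\rtimes T.$$

Let $b$ be the bilinear form on $M$ given by the Legendre symbol, $b(e_i,e_j)=\big(\frac{j-i}{7}\big)$. It is alternating and $P$-invariant. We set
$$\psi\big((m,p),(m',p')\big)=\xi^{\,b(m,pm')+\pi(p)\sigma(m')}.$$
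This is a $2$-cocycle on $H$. Indeed, the first summand of the exponent is a cocycle because $b$ is bilinear and invariant, and the second is a cup product of two homomorphisms $H\to\Ff_3$.

\begin{lemma}\label{nondeg}
Let $\alpha(x,y)=\psi(x,y)\,\psi(vxv,vyv)^{-1}$ for $x,y\in H_v$. Then $H_v$ has a unique irreducible $\alpha$-projective representation.
\end{lemma}

\begin{proof}
An element $x$ is \emph{$\alpha$-regular} if $\alpha(x,y)=\alpha(y,x)$ for every $y$ commuting with $x$. By Schur's theorem, the number of irreducible $\alpha$-projective representations is the number of conjugacy classes of such elements. So we must show that only the identity is $\alpha$-regular.

Since $v$ commutes with $T$, we have
$$\alpha\big((m,p),(m',p')\big)=\xi^{\,\beta(m,pm')+\pi(p)\tau(m')},$$
where $\beta(m,m')=b(m,m')-b(vm,vm')$ and $\tau(m)=\sigma(m)-\sigma(vm)$. The eigenspaces $M_+$ and $M_-$ of $v$ have bases $e_1,e_2,e_4$ and $e_0,e_3,e_5,e_6$. The alternating form $\beta$ vanishes on each of them and equals $2b$ on $M_+\times M_-$. In these bases, the matrix of $b$ on $M_+\times M_-$ is
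$$\begin{pmatrix}-1&1&1&-1\\-1&1&-1&1\\-1&-1&1&1\end{pmatrix}.$$
Its rows are pairwise orthogonal and have norm $4\neq0$ in $\Ff_3$, so its rank is $3$. Each row has sum zero. Therefore the radical of $\beta$ is spanned by $r=e_0+e_3+e_5+e_6$.

The vector $r$ is fixed by $T$, and $\tau(r)=8=-1$. Hence, for $a\in\Ff_3$, the element $z_a=(ar,1)$ is central in $H_v$, and
\begin{equation}\label{comm}
\alpha(x,z_a)\,\alpha(z_a,x)^{-1}=\xi^{-a\pi(p)},\qquad x=(m,p)\in H_v.
\end{equation}

Let $x=(m,p)$ be $\alpha$-regular. By \eqref{comm}, $\pi(p)=0$, so $p=1$. Then $x$ commutes with every $y=(m',1)$, and $\alpha(x,y)\alpha(y,x)^{-1}=\xi^{2\beta(m,m')}$. So $m$ lies in the radical of $\beta$, that is, $x=z_a$ for some $a$. Applying \eqref{comm} to the element $(0,t)$, we get $a=0$.
\end{proof}

\begin{proposition}\label{C}
Let $\C$ be the category of bimodules over the twisted group algebra $k_\psi H$ in $\C(G)$. Then $\C$ is a solvable group-theoretical fusion category of dimension $8|H|$. It contains $\Rep H$ as a fusion subcategory and has exactly one further simple object.
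\end{proposition}

\begin{proof}
The first assertion holds because $\C$ is Morita equivalent to $\C(G)$. For the second we use the description of bimodules in \cite{Os}. Let $u_x$, $x\in H$, be the standard basis of $k_\psi H$. Taking the component of degree $g$ is an equivalence from the category of bimodules supported on $HgH$ to a category of projective representations of $H\cap gHg^{-1}$, where $x$ acts by $n\mapsto u_x\,n\,u_{g^{-1}xg}^{-1}$. The cocycle of this action is $\psi(x,y)\psi(g^{-1}xg,g^{-1}yg)^{-1}$.

For $g=1$ we obtain a tensor equivalence with $\Rep H$. For $g=v$ the cocycle is $\alpha$, and Lemma \ref{nondeg} applies.
\end{proof}

\subsection{Two orthogonal representations of $\PSL_2(7)$}
Let $\Gamma$ be the automorphism group of the projective plane of Subsection \ref{ss-H}. It is the simple group of order $168$, and $P$ is the normalizer of a Sylow $7$-subgroup. We may identify $\Gamma$ with $\PSL_2(7)$, acting on the projective line, in such a way that $P$ is the stabilizer of $\infty$ and $T$ fixes both $0$ and $\infty$. The transformation $x\mapsto-1/x$ then gives an element $w\in\Gamma$ with
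\begin{equation}\label{w}
w^2=1,\qquad wtw=t^{-1},\qquad P\cap wPw=T.
\end{equation}

Let $A=\ker\sigma$, of dimension $6$ over $\Ff_3$. There is an orthogonal decomposition of $P$-modules $M=A\oplus\Ff_3$, where the trivial summand is spanned by $\sum_i e_i$. In particular $\langle\ ,\ \rangle$ is non-degenerate on $A$. The basis $e_i-e_0$, $i\neq0$, is permuted freely by $T$, so $A$ is a free $\Ff_3T$-module of rank $2$.

\begin{lemma}\label{reps}
The action of $P$ on $A$ has two extensions $\rho_+,\rho_-:\Gamma\to GL(A)$, both preserving $\langle\ ,\ \rangle$, such that $\rho_+(w)-\rho_-(w)$ is invertible.
\end{lemma}

\begin{proof}
Let $\rho_+$ be given by the permutation action of $\Gamma$ on the seven points. Since $w$ normalizes $T$, it permutes the $T$-orbits $\{0\}$, $\ell$ and $\{3,5,6\}$. The last of these is not a line, being disjoint from $\ell$. So $w$ preserves each orbit, and $\rho_+(w)=1$ on the fixed space $A^T$.

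To define $\rho_-$ we use the embedding $\Gamma\subseteq\SU_3(3)$ \cite[p.~14]{Atlas}, which is the reduction modulo $3$ of Klein's three-dimensional representation. Regard $B=\Ff_9^3$ as a six-dimensional $\Ff_3\Gamma$-module. The trace of the hermitian form is a non-degenerate invariant symmetric bilinear form on $B$.

We claim that $B\cong A$ as $P$-modules. Since $3$ has order $6$ modulo $7$, the group $\langle s\rangle$ has a unique nontrivial module of dimension $6$ over $\Ff_3$. It is the field $\Ff_{3^6}$, on which $s$ acts as multiplication by a primitive seventh root of unity $\zeta$. As $\zeta^9=\zeta^2$, any extension of this action to $P$ satisfies $t(x)=cx^9$ for some $c\in\Ff_{3^6}$. The relation $t^3=1$ says that $c$ has norm $1$ over $\Ff_9$. By Hilbert's Theorem 90, a rescaling of $x$ makes $c=1$. The extension is thus unique up to isomorphism, which proves the claim.

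Let $\rho_-$ be the action of $\Gamma$ transported to $A$ along such an isomorphism. The group $P$ is transitive on points and on unordered pairs of points. So the $P$-invariant symmetric bilinear forms on $M$ are spanned by $\langle\ ,\ \rangle$ and $\sigma\otimes\sigma$, and those on the summand $A$ are the multiples of $\langle\ ,\ \rangle$. It follows that $\rho_-$ preserves $\langle\ ,\ \rangle$.

We next show that $\rho_-(w)=-1$ on $A^T$. The space $B^T\cong A^T$ has nine elements, so $t$ has a single Jordan block on $B$ over $\Ff_9$. Let $n=t-1$, so that $wnw=-n+n^2$ by \eqref{w}. Then $w$ preserves the flag $B\supset nB\supset n^2B=B^T\supset 0$, and it acts on the successive quotients by $\eta,-\eta,\eta$ for some $\eta=\pm1$. Its determinant over $\Ff_9$ is $1$, whence $\eta=-1$.

Finally, the kernel of $\rho_+(w)-\rho_-(w)$ is $T$-stable, by \eqref{w}. If it were nonzero, it would contain a nonzero $T$-fixed vector, since $T$ is a $3$-group acting in characteristic $3$. This is impossible, because $\rho_+(w)-\rho_-(w)$ is multiplication by $2$ on $A^T$.
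\end{proof}

\subsection{The non-solvable category}
We first construct a $\Gamma$-extension of $\C(A)$. Its component of degree $w$ has a single simple object, as in the construction of the Tambara-Yamagami categories in \cite[Section 9]{ENO3}.

\begin{proposition}\label{F}
There is a faithfully graded fusion category $\F=\bigoplus_{g\in\Gamma}\F_g$ with $\F_1=\C(A)$ and with the following properties:

(i) $\F_w$ has exactly one simple object.

(ii) The subcategory $\F_P=\bigoplus_{p\in P}\F_p$ is equivalent to $\C(A\rtimes P)$ as a $P$-graded fusion category.
\end{proposition}

\begin{proof}
Note that $T$ is a Sylow $3$-subgroup of both $P$ and $\Gamma$. Hence a module over $\Ff_3P$ or $\Ff_3\Gamma$ which is free over $\Ff_3T$ has zero cohomology in positive degrees.

Let $\Gamma$ act on $W=A\oplus A$ by $\rho=\rho_+\oplus\rho_-$. This action preserves the quadratic form $q(x,y)=\xi^{\langle x,x\rangle-\langle y,y\rangle}$. Identify $\widehat A$ with $A$ by means of $c\mapsto\xi^{\langle -,c\rangle}$, and then identify $A\oplus\widehat A$ with $W$ by
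$$(a,c)\longmapsto(c+a,\,c-a).$$
Since $q(c+a,c-a)=\xi^{4\langle a,c\rangle}=\xi^{\langle a,c\rangle}$, the form $q$ becomes the one of Subsection \ref{ss-ext}. For $p\in P$, the map $\rho(p)$ is induced by the automorphism $p$ of $A$. The subgroup $\widehat A=\ker f$ is the diagonal of $W$, so Lemma \ref{reps} gives
\begin{equation}\label{transv}
\rho(w)\widehat A\cap\widehat A=0.
\end{equation}

As $W$ is free over $\Ff_3T$, we have $H^3(\Gamma,W)=0$, so $O_3$ vanishes. The obstruction $O_4$ lies in the $3$-primary part of $H^4(\Gamma,k^*)$, which embeds into $H^4(T,k^*)=0$. (See \cite[Theorem 6.1]{EG} for a general vanishing result of this type.) By (E2), there is a $\Gamma$-extension $\F$ of $\C(A)$ corresponding to $\rho$.

\medbreak
(i) By \eqref{transv}, $f(\rho(w)\widehat A)=A$. Taking $z\in\widehat A$ in \eqref{slide}, we see that every simple object $Y$ of $\F_w$ is fixed by all elements of $A$. Hence $(\FPdim Y)^2\geq|A|=\FPdim\F_w$, and $Y$ is the only simple object of $\F_w$.

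\medbreak
(ii) For $p\in P$, the component $\F_p$ has $|A|$ simple objects by (E1), so they are all invertible. The group $G(\F_P)$ is an extension of $P$ by $A$, which induces the given action on $A$ by \eqref{slide}. It splits because $H^2(P,A)=0$. Thus $\F_P\cong\C(A\rtimes P,\omega)$, where the class $\omega$ is trivial on $A$.

The $P$-modules $H^1(A,k^*)\cong A$ and $H^2(A,k^*)\cong\Lambda^2A$ are free over $\Ff_3T$, the second being a direct summand of $A\otimes A$. So
$$H^2(P,H^1(A,k^*))=0,\qquad H^1(P,H^2(A,k^*))=0.$$
By the Lyndon-Hochschild-Serre spectral sequence, $\omega$ is inflated from a class $\omega_0\in H^3(P,k^*)$.

We claim that $\omega_0$ extends to $\Gamma$. Recall that multiplication by a unit $j$ on $\Zz_n$ induces multiplication by $j^2$ on $H^3(\Zz_n,k^*)\cong\Zz_n$. Therefore $T$ fixes no nonzero class in $H^3(\langle s\rangle,k^*)$, and the restriction $H^3(P,k^*)\to H^3(T,k^*)$ is injective. For the same reason, the normalizer of $T$ in $\Gamma$ acts trivially on $H^3(T,k^*)$. Since $T$ is a Sylow subgroup of prime order, the stable element theorem shows that $H^3(\Gamma,k^*)\to H^3(T,k^*)$ is surjective. This proves the claim.

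Multiply the associator of $\F$ by the inverse of a $3$-cocycle on $\Gamma$ whose class extends $\omega_0$. The fusion rules do not change, so (i) still holds, and the new category satisfies (ii).
\end{proof}

\begin{proposition}\label{D}
There is a non-solvable fusion category $\D$ of dimension $8|H|$ which contains $\Rep H$ as a fusion subcategory and has exactly one further simple object.
\end{proposition}

\begin{proof}
Let $\G=\F\boxtimes\C(\Ff_3)$, where $\Ff_3$ stands for the additive group. This category is faithfully graded by $\Gamma\times\Ff_3$, so it is not solvable, by (S3). Its dimension is $3^6\cdot168\cdot3=8|H|$. Consider the subgroups
$$\Delta=\{(p,\pi(p)):p\in P\}\ \subseteq\ K=P\times\Ff_3$$
of the grading group. By Proposition \ref{F} (ii), the subcategory $\G_K$ of objects supported on $K$ is $\C((A\rtimes P)\times\Ff_3)$. It contains the group algebra $R=k\Delta$, whose homogeneous components $R_x\in\G_x$, $x\in\Delta$, are invertible objects.

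Let $\D$ be the fusion category of $R$-bimodules in $\G$. Being Morita equivalent to $\G$, it has dimension $8|H|$ and is not solvable. Every simple object of $\D$ is supported on a single double coset of $\Delta$ in $\Gamma\times\Ff_3$.

\medbreak
The bimodules supported on $K$ form a fusion subcategory $\B$ of $\D$. Since $M\cong A\oplus\Ff_3$, we have
$$(A\rtimes P)\times\Ff_3=(A\oplus\Ff_3)\rtimes\Delta\cong M\rtimes P,$$
with $\Delta$ corresponding to $P$. So $\B$ is the category of $kP$-bimodules in $\C(M\rtimes P)$. Taking the components with degrees in $M$, on which $P$ acts by conjugation, identifies $\B$ with the tensor category of $P$-equivariant $M$-graded vector spaces. The latter is $\Rep(\widehat M\rtimes P)$. The permutation module $M$ is self-dual, and therefore $\B\cong\Rep H$.

\medbreak
Write $w$ also for $(w,0)\in\Gamma\times\Ff_3$. Suppose that $(p,\pi(p))\in\Delta\cap w\Delta w$. By \eqref{w}, $p\in T$ and $\pi(p)=\pi(wpw)=-\pi(p)$, so that $p=1$. Thus the map $\Delta\times\Delta\to\Delta w\Delta$, $(x,y)\mapsto xwy$, is bijective. In particular $|\Delta w\Delta|=441=504-63$, so $\Delta w\Delta$ is the whole complement of $K$.

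Let $N$ be a bimodule supported on $\Delta w\Delta$. The actions of $R$ give isomorphisms $R_x\otimes N_w\otimes R_y\to N_{xwy}$ for all $x,y\in\Delta$. By the bijectivity just proved, they add up to an isomorphism of bimodules $R\otimes N_w\otimes R\to N$. By Proposition \ref{F} (i), $N_w$ is a multiple of the unique simple object $Y$ of $\G_w=\F_w$. Hence every such $N$ is a multiple of $R\otimes Y\otimes R$, which is therefore the only simple object of $\D$ outside $\B$.
\end{proof}

\begin{theorem}\label{main}
There exist Grothendieck equivalent integral fusion categories $\C$ and $\D$, of Frobenius-Perron dimension $2^3\cdot3^8\cdot7$, such that $\C$ is solvable and group-theoretical and $\D$ is not solvable. Their common fusion rules are the commutative rules \eqref{rules}.
\end{theorem}

\begin{proof}
Take the categories of Propositions \ref{C} and \ref{D}. Lemma \ref{near} applies to both, with $\B=\Rep H$ and $d=(7|H|)^{1/2}=567$. Since $d-|H|/d=567-81=486$, both have the fusion rules \eqref{rules}.
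\end{proof}

\begin{remark}
The exact factorization $G=HV$ gives a fiber functor on $\C$ \cite{Os}, so $\C$ is the representation category of a semisimple Hopf algebra. Further pairs as in the theorem, in infinitely many dimensions, are obtained by taking the Deligne products of $\C$ and $\D$ with $\C(\Zz_n)$. We do not know whether there is a pair in which both categories are group-theoretical.
\end{remark}

\section{The fusion rules of a solvable braided fusion category}\label{s-braided}

The category of Proposition \ref{D} is not solvable, although it has a solvable subcategory of index $2^3$. We show that this cannot happen in the presence of a braiding.

\begin{proposition}\label{step}
Let $\D$ be a braided fusion category. Suppose that $\D$ has a solvable fusion subcategory $\B$ of index $p^n$, where $p$ is prime and $n\geq0$. Then $\D$ is solvable.
\end{proposition}

\begin{proof}
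The number $\FPdim\D=p^n\FPdim\B$ is an integer, and we use induction on it. Consider the symmetric category $\B\cap\B'$.

Suppose first that $\B\cap\B'$ contains a Tannakian subcategory $\E\cong\Rep G$ with $G\neq1$. Then $\E\subseteq\B\subseteq\E'$, so $G$ is solvable. The de-equivariantization $\B_G$ is solvable by (S1). It is a fusion subcategory of the braided category $(\E')_G$, and its index $[\E':\B]$ divides $p^n$. Since $\FPdim(\E')_G<\FPdim\D$, the category $(\E')_G$ is solvable by induction. Hence $\D$ is solvable, by Subsection \ref{ss-br}.

Otherwise $\FPdim(\B\cap\B')\leq2$. Since $\B\cap\D'\subseteq\B\cap\B'$, formula \eqref{dim-cent} shows that $\FPdim\B'$ is $p^n$ or $2p^n$. By (S5), $\B'$ is solvable. The tensor product of $\D$ defines a dominant tensor functor $\B\boxtimes\B'\to\B\vee\B'$, so $\B\vee\B'$ is solvable as well. By \eqref{dim-cent} and \eqref{dim-join},
$$[\D:\B\vee\B']=\frac{\FPdim(\B\cap\B')}{\FPdim(\B\cap\D')}\in\{1,2\}.$$
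If this index is $1$, we are done. If it is $2$, then $\B\cap\B'$ is generated by an invertible object $\delta$ of order $2$ which does not lie in $\D'$. The squared braiding of $\delta$ with a simple object is $\pm1$, and this sign defines a faithful $\Zz_2$-grading of $\D$. The neutral component contains $\B$ and $\B'$ and has index $2$, so it equals $\B\vee\B'$. Thus $\D$ is a $\Zz_2$-extension of a solvable category, and is solvable.
\end{proof}

\begin{theorem}\label{braided}
For a braided fusion category $\D$, the following are equivalent:

(i) $\D$ is solvable.

(ii) $\D$ is Grothendieck equivalent to a solvable fusion category, not necessarily braided.

(iii) $\D$ has a prime power series.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). By Theorem \ref{series}, (ii) implies (iii). Applying Proposition \ref{step} to the successive terms of a prime power series, we see that (iii) implies (i).
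\end{proof}

In particular, the minimal counterexample described in \cite[Remark 5.3]{EN} does not exist. Taking $\D=\Rep G$, we obtain the following statement, which was proved in \cite[Section 3]{EN} for symmetric and for simple groups.

\begin{corollary}
Let $G$ be a non-solvable group. Then no fusion category with the fusion rules of $\Rep G$ is solvable. \qed
\end{corollary}

\begin{remark}
By Theorem \ref{braided}, the non-solvable member of a pair as in Theorem \ref{main} never admits a braiding. We do not know whether the solvable member of such a pair can admit one.
\end{remark}

\section{The fusion rules of the Drinfeld center}\label{s-center}

\begin{theorem}\label{center}
A fusion category $\C$ is solvable if and only if $\Z(\C)$ has a prime power series. In particular, if $\C$ and $\D$ are fusion categories whose Drinfeld centers are Grothendieck equivalent, then $\C$ is solvable if and only if $\D$ is solvable.
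\end{theorem}

\begin{proof}
The forgetful functor $\Z(\C)\to\C$ is dominant. So, by (S1), $\C$ is solvable if and only if $\Z(\C)$ is. Now apply Theorem \ref{braided} to $\Z(\C)$.
\end{proof}

Following \cite{EN}, two spherical fusion categories are \emph{$S$-equivalent} if some bijection between the simple objects of their centers preserves the unit object and the $S$-matrix. By the Verlinde formula, such a bijection is a Grothendieck equivalence \cite[Lemma 6.2]{EN}. Theorem \ref{center} therefore contains the following form of \cite[Theorem 6.5]{EN}; compare \cite[Theorem 5.6]{core}.

\begin{corollary}
Any spherical fusion category which is $S$-equivalent to a solvable one is solvable. \qed
\end{corollary}

\begin{remark}
The categories of Theorem \ref{main} are integral, hence spherical \cite[Propositions 8.23 and 8.24]{ENO}, and $\C$ is group-theoretical. So the hypothesis of $S$-equivalence in \cite[Theorem 6.5]{EN} can be weakened to Grothendieck equivalence of the centers, but it cannot be replaced by Grothendieck equivalence of the categories themselves.
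\end{remark}

\begin{thebibliography}{99}

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem{DCW} J. Dong, G. Chen and Z. Wang, \emph{Fusion categories containing a fusion subcategory with maximal rank}, J. Algebra \textbf{604} (2022), 107--127.

\bibitem{DS} J. Dong and A. Schopieray, \emph{Near-integral fusion}, arXiv:2407.15955.

\bibitem{DGNO} V. Drinfeld, S. Gelaki, D. Nikshych and V. Ostrik, \emph{On braided fusion categories I}, Selecta Math. (N.S.) \textbf{16} (2010), 1--119.

\bibitem{EN} M. Esca\~nuela Gonz\'alez and S. Natale, \emph{On fusion rules and solvability of a fusion category}, J. Group Theory \textbf{20} (2017), 133--167. Numbering as in arXiv:1512.05727.

\bibitem{EG} P. Etingof and C. Galindo, \emph{Reflection fusion categories}, arXiv:1803.05568.

\bibitem{ENO} P. Etingof, D. Nikshych and V. Ostrik, \emph{On fusion categories}, Ann. of Math. (2) \textbf{162} (2005), 581--642.

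\bibitem{ENO3} P. Etingof, D. Nikshych and V. Ostrik, \emph{Fusion categories and homotopy theory}, with an appendix by E. Meir, Quantum Topol. \textbf{1} (2010), 209--273.

\bibitem{ENO2} P. Etingof, D. Nikshych and V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226} (2011), 176--205.

\bibitem{GN} S. Gelaki and D. Nikshych, \emph{Nilpotent fusion categories}, Adv. Math. \textbf{217} (2008), 1053--1071.

\bibitem{Gu} R. M. Guralnick, \emph{Subgroups of prime power index in a simple group}, J. Algebra \textbf{81} (1983), 304--311.

\bibitem{core} S. Natale, \emph{The core of a weakly group-theoretical braided fusion category}, Internat. J. Math. \textbf{29} (2018); arXiv:1704.03523.

\bibitem{Os} V. Ostrik, \emph{Module categories over the Drinfeld double of a finite group}, Int. Math. Res. Not. \textbf{2003}, no. 27, 1507--1520.

\end{thebibliography}

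\end{document}
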